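\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Conformal Bach flow from H\"older continuous metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which H\"older continuous metrics on a closed manifold are initial values of conformal Bach flow, provided the pressure operator is invertible. They are exactly the metrics which, in suitable charts, lie in $W^{1,2}$ and have constant scalar curvature in the sense of distributions. The solution is unique and depends continuously on the initial metric. Existence and uniqueness were previously known for $C^{4,\alpha}$ metrics. For smooth metrics with scalar curvature $s_0<0$ and $|\Rm|\le K$ we also prove Shi type estimates with no assumption on the pressure, and show that the flow exists for time at least $c(n)s_0^2K^{-4}$. This lifespan is sharp.
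\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M^n$ is a closed connected manifold and $n\ge4$. The Bach tensor $B$ is degenerate in conformal directions, so a flow by $B$ needs a rule for the conformal factor. Bahuaud and Helliwell \cite{BH11} added a multiple of $(\Delta S)g$, where $S$ is the scalar curvature. Chen, Lu and Qing \cite{CLQ}, following the model of conformal Ricci flow (\cite{Fi04,LQZ14}), held the scalar curvature fixed instead. Their \emph{conformal Bach flow} (CBF) is
\begin{equation}\label{cbf}
\partial_tg=2(n-2)\bigl(B(g)+pg\bigr),\qquad S_{g(t)}=s_0 .
\end{equation}
Differentiating the constraint shows that the pressure $p$ solves
\begin{equation}\label{pressure}
L_gp=-\Rc\cdot B+\nabla_i\nabla_jB_{ij},\qquad L_g:=(n-1)\Delta_g+s_0 .
\end{equation}
Their main result \cite[Theorem 1.1]{CLQ} is short-time existence and uniqueness for $g_0\in C^{4,\alpha}$ with $S_{g_0}=s_0$ and $L_{g_0}$ invertible. If $g_0$ is smooth, their solution is smooth up to $t=0$.

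We know of no later work that weakens these hypotheses. Related fourth order flows without a pressure are studied in \cite{BH15,BGIM,CKY}. For several local flows there is a theory with rough initial data; see Koch and Lamm \cite{KL12}, He and Zeng \cite{HZ}, and Litzinger and Simon \cite{LS}. The pressure is the obstacle to such a theory for CBF. The right side of \eqref{pressure} contains $|\nabla\Rc|^2$. For $C^\alpha$ data the natural bound for this term is $t^{(\alpha-3)/2}$, which is not integrable even when $\alpha=1$.

To state our results we need some terminology. A metric is \emph{H\"older} if it is $C^\alpha$ for some $\alpha>0$, and a map is $C^{1+}$ if it is $C^{1,\alpha}$ for some $\alpha>0$. Scalar curvature is defined as a distribution for continuous $W^{1,2}$ metrics (\cite{GT87,LL15}; see \S\ref{sec:coercive}). We say that a H\"older metric $g_0$ has \emph{weak scalar curvature $s_0$} if $M$ is covered by $C^{1+}$ charts in which $g_0\in W^{1,2}$ and $S_{g_0}=s_0$ as a distribution. We call $L_{g_0}$ \emph{invertible} if it has no kernel in $W^{1,2}$. This is automatic when $s_0<0$.

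A \emph{solution starting from $g_0$} is a family of metrics $g(t)$, $0<t\le T$, with two properties:
\begin{itemize}
\item $g(t)\to g_0$ in some H\"older norm as $t\to0$;
\item for some time-independent $C^{1+}$ diffeomorphism $\Psi$, the family $\Psi^*g(t)$ is a smooth solution of \eqref{cbf} on $M\times(0,T]$.
\end{itemize}
We must allow for $\Psi$, since $g_0$ could be the pull-back of a stationary solution by a non-smooth diffeomorphism. No bound on the curvature or the pressure is imposed as $t\to0$.

\begin{theorem}\label{main}
Let $g_0$ be a H\"older metric on $M$ and let $s_0\in\mathbb R$.

\noindent{\rm(i)} If a solution of \eqref{cbf} starts from $g_0$, then $g_0$ has weak scalar curvature $s_0$.

\noindent{\rm(ii)} Conversely, suppose that $g_0$ has weak scalar curvature $s_0$ and $L_{g_0}$ is invertible. Then a solution $g(t)$ starts from $g_0$. Any other solution starting from $g_0$ equals $g(t)$ for small $t$, and then for as long as both exist and $L_{g(t)}$ stays invertible.

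\noindent{\rm(iii)} In the situation of {\rm(ii)}, let $g_j$ be metrics of weak scalar curvature $s_0$ that converge to $g_0$ in some H\"older norm. Then there is $T>0$ such that, for large $j$, solutions starting from $g_j$ exist on $(0,T]$ and converge to $g(t)$ in some H\"older norm, uniformly in $t$.
\end{theorem}

In particular, $C^{4,\alpha}$ can be replaced by $C^\alpha\cap W^{1,2}$ for any $\alpha>0$. This class contains the Lipschitz metrics and the $W^{1,q}$ metrics with $q>n$. By (i), no larger class of H\"older metrics is possible, up to a change of charts. For example, let $f$ be any periodic Lipschitz function with $|f'|=1$ almost everywhere. Then
\[
dz^2+e^{2f(z)}dx^2+e^{-2f(z)}dy^2+|dw|^2
\]
has weak scalar curvature $-2$ on $T^3\times T^{n-3}$, and (ii) applies to it.

We keep the invertibility hypothesis of \cite{CLQ}. It cannot be deleted from (ii): if $g_0$ is flat, then $\lambda(t)g_0$ solves \eqref{cbf} for every smooth positive function $\lambda$. We do not treat metrics that are merely continuous.

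Our second result makes the existence time explicit.

\begin{theorem}\label{life}
Let $g_0$ be smooth, with $S_{g_0}=s_0<0$ and $|\Rm_{g_0}|\le K$. Then the smooth solution of \eqref{cbf} exists on $[0,c(n)s_0^2K^{-4}]$, and for $t>0$ in this interval and all $m\ge0$,
\[
|\nabla^m\Rm|\le C(n,m)Kt^{-m/4},\qquad |p|\le C(n)|s_0|^{-1}K^2t^{-1/2}.
\]
In particular, if the maximal time $T_{\max}$ is finite, then
\begin{equation}\label{rate}
\max_M|\Rm_{g(t)}|\ge c(n)^{1/4}|s_0|^{1/2}(T_{\max}-t)^{-1/4}.
\end{equation}
\end{theorem}

The extension criterion in \cite[\S4]{CLQ} assumes bounds on the pressure and on the Sobolev constant. By \eqref{rate}, neither is needed when $s_0<0$. For $s_0>0$ see Remark \ref{positive}. The pointwise estimate \cite[Theorem 1.3]{CLQ}, which builds on Streets \cite{St13}, is
$|\nabla^m\Rm|\le C(K+t^{-1/2})^{1+m/2}$
under the assumption $|\Rm|+|p|\le K$. If $s_0<0$ and we only assume $|\Rm|\le K$ on $[0,t]$, then Theorem \ref{life}, applied from a suitable initial time, gives
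\begin{equation}\label{shi}
|\nabla^m\Rm|\le C(n,m)K\bigl(t^{-1/4}+K|s_0|^{-1/2}\bigr)^m .
\end{equation}

\begin{theorem}\label{sharp}
For every $n\ge4$ and $s_0<0$ there is a locally homogeneous solution of \eqref{cbf} on $T^n$ with $T_{\max}<\infty$ such that, with $K(t)=|\Rm_{g(t)}|$,
\[
T_{\max}-t\asymp s_0^2K(t)^{-4},\qquad
|\nabla^m\Rm|\asymp K(t)\bigl(K(t)|s_0|^{-1/2}\bigr)^m .
\]
The implied constants depend only on $n$ and $m$.
\end{theorem}

Thus the lifespan, the rate \eqref{rate} and the dependence on $K$ in \eqref{shi} are optimal. Also, the estimate of \cite[Theorem 1.3]{CLQ} becomes false if its hypothesis on $p$ is simply dropped.

The article is organized as follows. In \S\ref{sec:static} we show that constant scalar curvature forces a Morrey bound on the first derivatives of a H\"older metric, in a suitable gauge. In \S\ref{sec:wp} we prove Theorem \ref{main}. There we never estimate the pressure. We evolve the conformal class and recover the conformal factor from the Yamabe equation, as in the conformal method for the Einstein constraints (see \cite{HNT} for rough metrics). In \S\ref{sec:shi} we prove Theorems \ref{life} and \ref{sharp}.

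\section{H\"older metrics of constant scalar curvature}\label{sec:static}

The estimate of this section rests on the sign of the quadratic part of the scalar curvature in harmonic coordinates. This sign was used by Bartnik \cite{Ba86} to prove positivity of mass near the Euclidean metric.

\subsection{A coercivity inequality}\label{sec:coercive}
In coordinates $x^a$ put $\ell=\log\sqrt{\det g}$ and $H^a=\Delta_gx^a$. For a symmetric matrix function $v$ define
\begin{align*}
Q_g(\partial v)&=\tfrac14\partial_iv_{jk}\partial_iv_{jk}+\tfrac14\partial_iv_{jj}\partial_iv_{kk}-\tfrac12\partial_iv_{jk}\partial_jv_{ik},\\
\beta_g(\partial v)_k&=\partial_iv_{ik}-\tfrac12\partial_kv_{ii},
\end{align*}
where repeated indices are contracted with $g$ after differentiating. Then $\beta_g(\partial g)_k=-g_{ka}H^a$. Apply the Bochner formula to $\langle dx^a,dx^b\rangle$ and contract with $g_{ab}$. This gives
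\[
-\Delta_g\ell+\tfrac12|\partial g|^2=|\Gamma|^2+\partial_aH^a+S_g .
\]
We have $|\Gamma|^2=\frac34|\partial g|^2-\frac12\partial_ig_{jk}\partial_jg_{ik}$ and $\Delta_g\ell=\partial_a(g^{ab}\partial_b\ell)+|\partial\ell|^2$. Hence
\begin{equation}\label{scal}
S_g=-\partial_a\bigl(g^{ab}\partial_b\ell+H^a\bigr)-Q_g(\partial g).
\end{equation}

For $g\in C^0\cap W^{1,2}$ this formula defines the distribution $S_g$, which can be tested against compactly supported functions in $C^0\cap W^{1,2}$. The pairing $\langle S_g,\zeta\,d\mu_g\rangle$ is continuous in $(g,\zeta)$ for the $C^0\cap W^{1,2}$ topology. By mollification it is therefore invariant under coordinate changes of class $C^1\cap W^{2,2}$.

\begin{lemma}\label{garding}
Let $\chi$ be a cutoff function on whose support $|g_{ij}-\delta_{ij}|\le\epsilon(n)$. Then for $v\in W^{1,2}$,
\[
\int\chi^2|\partial v|^2dx\le8\int\chi^2Q_g(\partial v)\,dx+C\int\bigl(\chi^2|\beta_g(\partial v)|^2+|\partial\chi|^2|v|^2\bigr)dx .
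\]
\end{lemma}

\begin{proof}
First let $g=\delta$. Two integrations by parts replace $\int\chi^2\partial_iv_{jk}\partial_jv_{ik}$ by $\int\chi^2|\dv v|^2$, with an error at most $C\int|\chi||\partial\chi||v||\partial v|$. Also $\frac12|\dv v|^2\le|\beta_\delta(\partial v)|^2+\frac14|\partial\tr v|^2$. So
\[
\int\chi^2Q_\delta(\partial v)\ge\tfrac14\int\chi^2|\partial v|^2-\int\chi^2|\beta_\delta(\partial v)|^2-C\int|\chi||\partial\chi||v||\partial v| .
\]
Replacing $\delta$ by $g$ costs $C\epsilon(n)\int\chi^2|\partial v|^2$. Young's inequality finishes the proof.
\end{proof}

\subsection{A Morrey estimate}
Given a smooth metric $h$ with connection $\nabla$, and $\gamma\in(0,\frac12)$, set
\[
\|\xi\|_{\mathcal M}^2=\sup_{x\in M,\ 0<r\le1}r^{2-n-2\gamma}\int_{B_r(x)}|\xi|^2,\qquad
\|v\|_{Z^\gamma}=\|v\|_\infty+\|\nabla v\|_{\mathcal M}.
\]
The Banach space $Z^\gamma\subset W^{1,2}$ does not depend on $h$. It is closed under products, composition with a smooth function is a smooth map on it, and $Z^\gamma\subset C^\gamma$ by Morrey's lemma.

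Let $\gamma<\gamma'$. A sequence that is bounded in $Z^{\gamma'}$ and converges in $W^{1,2}$ also converges in $Z^\gamma$, as one sees by treating small and large radii separately. In particular, by mollification, every element of $Z^{\gamma'}$ is a limit of smooth tensors in $Z^\gamma$.

\begin{proposition}\label{gauge}
For every H\"older metric $g_0$ there is a $C^{1+}$ diffeomorphism $F$ with the following property. Let $g_j$ have weak scalar curvature $s_0$ and converge to $g_0$ in a H\"older norm. Then there are $\gamma'>0$ and, for large $j$, diffeomorphisms $F_j\to F$ in $C^{1,\gamma'}$ such that:

\noindent{\rm(i)} the metrics $(F_j)_*g_j$ are bounded in $Z^{\gamma'}$ and have distributional scalar curvature $s_0$;

\noindent{\rm(ii)} if $g_0$ has weak scalar curvature $s_0$, then $(F_j)_*g_j\to F_*g_0$ in $Z^{\gamma'}$;

\noindent{\rm(iii)} if all $\Psi^*g_j$ are smooth, for some $C^{1+}$ diffeomorphism $\Psi$, then $F_j\circ\Psi$ can be taken smooth.
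\end{proposition}

\begin{proof}
Fix a smooth embedding $\iota:M\to\mathbb R^d$, and let $\pi$ be the nearest point projection from a tubular neighborhood to $M$. Given a smooth metric $h_1$ and a H\"older metric $g$, let $f[g]:M\to\mathbb R^d$ be the weak solution of
\[
(f-\Delta_gf)\,d\mu_g=(\iota-\Delta_{h_1}\iota)\,d\mu_{h_1}.
\]
We use the Schauder estimates for equations in divergence form \cite[\S8.11]{GT01}. For small $\alpha$ they give $\|f[g_0]-\iota\|_{C^{1,\alpha}}\le C(g_0)\|g_0-h_1\|_{C^\alpha}$. So we can fix $h_1$ such that $F=\pi\circ f[g_0]$ is a diffeomorphism. If $g_j\to g_0$ in $C^\alpha$, the same estimates give $f[g_j]\to f[g_0]$ in $C^{1,\alpha}$. The equation then shows that $\Delta_{g_j}f[g_j]$ converges uniformly. Put $F_j=\pi\circ f[g_j]$.

In a chart where $g_j\in W^{1,2}$, difference quotients give $f[g_j]\in W^{2,2}_{\rm loc}$, because $df[g_j]$ is bounded. Hence $(F_j)_*g_j$ is in $W^{1,2}$ and has distributional scalar curvature $s_0$. These metrics are bounded in $C^\alpha$ and converge uniformly to $F_*g_0$. In any smooth chart their functions $H^a$ are $\Delta_{g_j}(x^a\circ\pi\circ f[g_j])\circ F_j^{-1}$. By the chain rule these converge locally uniformly to the functions $H^a$ of $F_*g_0$.

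(i) Write $g=(F_j)_*g_j$. Fix a point, and make a linear change of a smooth chart so that $g=\delta$ there. Let $\chi$ be a standard cutoff for $B_r\subset B_{2r}$ about this point, and let $v=g-\delta$. On $B_{2r}$ we have $|v|+|\ell|\le Cr^\alpha$. Test \eqref{scal} with $\chi^2$, and integrate the term $\delta^{ab}\partial_b\ell$ by parts a second time:
\[
\int\chi^2Q_g(\partial v)=\int\Bigl(-\ell\,\partial_a\partial_a(\chi^2)+\bigl((g^{ab}-\delta^{ab})\partial_b\ell+H^a\bigr)\partial_a(\chi^2)-s_0\chi^2\Bigr).
\]
The right side is at most $Cr^{n-2+\alpha}+\frac1{16}\int\chi^2|\partial v|^2$. For $r$ below a radius independent of $j$, Lemma \ref{garding} now gives $\int_{B_r}|\partial g|^2\le Cr^{n-2+\alpha}$. This is a bound in $Z^{\alpha/2}$. We take $\gamma'=\alpha/4$.

(ii) Let $g=F_*g_0$. By (i) for the constant sequence, $S_g=s_0$. The tensors $v_j=(F_j)_*g_j-g$ tend to zero uniformly, and weakly in $W^{1,2}$. Fix a chart and a cutoff $\chi$ as in Lemma \ref{garding}. The divergence term in \eqref{scal} passes to the weak limit, and all the scalar curvatures equal $s_0$. Therefore $\int\chi^2Q_g(\partial g+\partial v_j)\to\int\chi^2Q_g(\partial g)$, that is, $\int\chi^2Q_g(\partial v_j)\to0$. The convergence of the $H^a$ gives $\beta_g(\partial v_j)\to0$ in $L^2$. By Lemma \ref{garding}, $v_j\to0$ in $W^{1,2}$, and hence in $Z^{\gamma'}$.

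(iii) Here $f[g_j]\circ\Psi$ solves an elliptic equation with smooth coefficients and H\"older right side, so $F_j\circ\Psi$ is $C^2$. Replace it by a $C^2$-close smooth diffeomorphism. This changes $(F_j)_*g_j$ arbitrarily little in $C^1$.
\end{proof}

\section{Well-posedness of CBF for H\"older metrics}\label{sec:wp}

The proof of Theorem \ref{main} has several steps. We first convert a DeTurck version of CBF into a parabolic equation coupled to the Yamabe equation (\S\ref{sec:elim}). We study the two equations separately in \S\S\ref{sec:constraint}--\ref{sec:evol}, and solve them together in \S\ref{sec:exist}. In \S\ref{sec:unique} we show that every solution of CBF can be put in this gauge.

Fix $\gamma\in(0,\frac12)$ and write $Z=Z^\gamma$ and $Z_+=\bigcup_{\gamma'>\gamma}Z^{\gamma'}$. In this section $\nabla$, $\Delta$ and all norms refer to a smooth metric $h$. We assume
\begin{equation}\label{normal}
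\operatorname{inj}_h\ge10,\qquad|\nabla^k\Rm_h|\le10^{-2}\quad(k\le10),\qquad|s_0|\le1 .
\end{equation}
Constants $C$ are \emph{universal}: they depend only on $n$ and $\gamma$.

\begin{remark}\label{scale}
CBF is invariant under $g(t)\mapsto\lambda^2g(\lambda^{-4}t)$, $s_0\mapsto\lambda^{-2}s_0$. Scaling both $g$ and $h$ by $\lambda^2\ge1$ preserves $\|g-h\|_\infty$ and multiplies $\|\nabla g\|_{\mathcal M}$ by at most $\lambda^{-\gamma}$. So let $\epsilon>0$, and let a sequence of metrics be bounded in $Z$ and converge uniformly to a metric. By choosing $h$ uniformly close to the limit and then $\lambda$ large, we can arrange \eqref{normal} together with $\|g-h\|_Z\le\epsilon$ for the limit and for all but finitely many terms.
\end{remark}

\subsection{Elimination of the pressure}\label{sec:elim}
Every metric can be written uniquely as
\[
g=e^{2\phi}\bar g,\qquad\bar g=h+u,\qquad\tr_hu=0,
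\]
and we identify $g$ with the pair $(u,\phi)$. Adapting the vector field of \cite{BH11}, we set
\[
X(g)=e^{-4\phi}\Bigl(-\Delta_{\bar g}V+\frac{n-2}{2(n-1)}\operatorname{grad}_{\bar g}S_{\bar g}\Bigr),\qquad
V^k=\bar g^{ij}\bigl(\Gamma^k_{ij}(\bar g)-\Gamma^k_{ij}(h)\bigr).
\]
The gauged flow is
\begin{equation}\label{gauged}
\partial_tg=2(n-2)\bigl(B(g)+pg\bigr)+\mathcal L_{X(g)}g,\qquad S_g=s_0 .
\end{equation}
Since $p$ is an unknown function, the first equation only prescribes $\partial_tg$ modulo multiples of $g$.

The conformal transformation law of the Bach tensor (see \cite{FG12}) has the form
\[
B(e^{2\phi}\bar g)=e^{-2\phi}\bigl(B(\bar g)+d\phi*\nabla_{\bar g}\Rm_{\bar g}+d\phi*d\phi*\Rm_{\bar g}\bigr).
\]
It contains no second derivatives of $\phi$. We also have
\[
2(n-2)B(\bar g)=2\Delta_{\bar g}\Rc_{\bar g}-\tfrac{n-2}{n-1}\nabla_{\bar g}^2S_{\bar g}-\tfrac1{n-1}(\Delta_{\bar g}S_{\bar g})\bar g+\Rm_{\bar g}*\Rm_{\bar g},
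\]
and $2\Rc_{\bar g}=-\bar g^{kl}\nabla_k\nabla_lu+\mathcal L_V\bar g$ up to lower order terms. Apply to \eqref{gauged} the projection $v\mapsto v-\frac1n(\tr_hv)\bar g$, whose kernel consists of the multiples of $g$. We find that the first equation of \eqref{gauged} is equivalent to
\begin{equation}\label{evol}
\partial_tu+\Delta^2u=N(u,\phi),
\end{equation}
where
\begin{equation}\label{structure}
\begin{split}
N(u,\phi)={}&\bigl(h^{ij}h^{kl}-e^{-4\phi}\bar g^{ij}\bar g^{kl}\bigr)\nabla_i\nabla_j\nabla_k\nabla_lu\\
&+\sum c(x,u,\phi)*(\nabla\phi)^{*a}*\nabla^{k_1}u*\dots*\nabla^{k_m}u .
\end{split}
\end{equation}
The sum is finite, with $m\ge0$, $0\le a\le2$, $1\le k_i\le3$ and $a+\sum k_i\le4$. The coefficients $c$ are smooth. For $|u|,|\phi|\le\frac12$ they are universally bounded together with their first three derivatives.

Put $U=e^{(n-2)\phi/2}$ and $\kappa=\frac{4(n-1)}{n-2}$. The second equation of \eqref{gauged} is the Yamabe equation
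\begin{equation}\label{yamabe}
-\kappa\Delta_{\bar g}U+S_{\bar g}U=s_0U^{\frac{n+2}{n-2}} .
\end{equation}
This equivalence also holds for $g\in Z$, since the transformation law of scalar curvature passes to limits in $C^0\cap W^{1,2}$.

If $\hat g(t)$ is a smooth solution of \eqref{cbf}, then $(\psi_t)_*\hat g(t)$ solves \eqref{gauged} provided that
\begin{equation}\label{maps}
\partial_t\psi_t=-X\bigl((\psi_t)_*\hat g(t)\bigr)\circ\psi_t .
\end{equation}
This is a quasilinear fourth order system for $\psi_t$ (compare \cite{BH15}). A variation $\xi$ of $\psi_t$ changes $\bar g$ by $-\mathcal L_\xi\bar g+f\bar g$ for some function $f$. To top order it changes $V$ by $-\Delta_{\bar g}\xi-\frac{n-2}2\operatorname{grad}_{\bar g}f$, and $S_{\bar g}$ by $-(n-1)\Delta_{\bar g}f$. The terms in $f$ cancel in $X$, so the right side of \eqref{maps} has principal part $-e^{-4\phi}\Delta_{\bar g}^2\xi$. Thus \eqref{maps} is strongly parabolic, and it has a smooth short-time solution from any smooth diffeomorphism.

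\subsection{The constraint equation}\label{sec:constraint}
For $0<\sigma\le1$ we use the scaled norms
\[
|v|_k=\sum_{i\le k}\sigma^i\|\nabla^iv\|_\infty+\sigma^{k+\gamma}[\nabla^kv]_{C^\gamma}.
\]

\begin{lemma}\label{elliptic}
Let $\epsilon_0>0$ be a sufficiently small universal constant. Let $(u,\phi)$ and $(u',\phi')$ be solutions of \eqref{yamabe} in $Z\times Z$, with $\|u\|_Z$, $\|u'\|_Z$, $\|\phi\|_\infty$, $\|\phi'\|_\infty\le\epsilon_0$.

\noindent{\rm(i)} We have $\|\phi-\phi'\|_Z\le C(\|\phi-\phi'\|_\infty+\|u-u'\|_Z)$.

\noindent{\rm(ii)} If $|u|_2,|u'|_2\le1$, then
\[
|\phi|_2\le C(\|\phi\|_\infty+|u|_2+\sigma^2),\qquad|\phi-\phi'|_2\le C(\|\phi-\phi'\|_\infty+|u-u'|_2).
\]

\noindent{\rm(iii)} If $L_g$ is invertible for $g=(u,\phi)$, then the solutions of \eqref{yamabe} near $(u,\phi)$ in $Z\times Z$ form the graph of a smooth map $\Phi$, defined near $u$. This map is also smooth from $C^{k,\gamma}$ to $C^{k,\gamma}$ for each $k\ge2$.
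\end{lemma}

\begin{proof}
Let $Z'$ be the space of distributions $\rho+\dv\xi$, with norm the infimum of $\||\rho|^{1/2}\|_{\mathcal M}^2+\|\xi\|_{\mathcal M}$ over all such representations. We claim that $1-\Delta:Z\to Z'$ is an isomorphism with universal bounds.

Its Green function $G$ is positive and has integral one. For $i,j\le1$, the derivative $|\nabla_x^i\nabla_y^jG|$ is at most $Cd(x,y)^{2-n-i-j}$ when $d(x,y)\le3$. When $d(x,y)\ge2$ it is at most $C\int_{B_{1/2}(y)}G(x,\cdot)$, by interior estimates and the Harnack inequality. Suppose that $\||\rho|^{1/2}\|_{\mathcal M},\|\xi\|_{\mathcal M}\le1$, so that $\int_{B_r}|\xi|\le Cr^{n-1+\gamma}$. Let $v=\int(G\rho-\nabla_yG\cdot\xi)$. Summing over dyadic annuli gives $|v|\le C$ and
\[
|v(x)-v(x')|\le C\sum_{k\ge0}2^{-k\gamma}\min\{1,2^kd(x,x')\}\le Cd(x,x')^\gamma .
\]
If $\rho$ is bounded, testing $(1-\Delta)v=\rho+\dv\xi$ with $\chi^2(v-v(x))$ gives $\int_{B_r(x)}|\nabla v|^2\le Cr^{n-2+2\gamma}$. The general case follows by truncating $\rho$. This proves the claim.

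Multiplication $Z\times Z'\to Z'$ is bounded, since $v\dv\xi=\dv(v\xi)-\nabla v\cdot\xi$. With coefficients $c_i$ depending smoothly on $u$, we have
\begin{align*}
S_{\bar g}&=\dv(c_1*\nabla u)+c_2*\nabla u*\nabla u+\tr_{\bar g}\Rc_h,\\
\Delta_{\bar g}U&=\dv(\bar g^{-1}dU)+c_3*\nabla u*\nabla U .
\end{align*}
So $\mathcal E(u)=\kappa(\Delta_{\bar g}-\Delta)-(S_{\bar g}-S_h)$ defines a smooth, universally Lipschitz map from a small ball of $Z$ to the bounded operators $Z\to Z'$, with $\mathcal E(0)=0$. For small $\epsilon_0$, the operator $\kappa(1-\Delta)-\mathcal E(u)$ therefore has a universally bounded inverse. Equation \eqref{yamabe} reads
\[
\bigl(\kappa(1-\Delta)-\mathcal E(u)\bigr)U=(\kappa-S_h)U+s_0U^{\frac{n+2}{n-2}} .
\]
As $L^\infty\subset Z'$, we get $\|U\|_Z\le C$. Subtracting the equations for $U$ and $U'$ gives (i).

Part (ii) follows from the interior $W^{2,q}$ and Schauder estimates on balls of radius $\sigma$, applied to $U-1$ and to $U-U'$.

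For (iii), the linearization of \eqref{yamabe} in $U$ is an isomorphism $Z\to Z'$ plus multiplication by a bounded function. The latter is compact, so the linearization has index zero. By conformal covariance it sends $U\zeta$ to $-\frac4{n-2}U^{\frac{n+2}{n-2}}L_g\zeta$, so it is injective. The implicit function theorem gives $\Phi$. If $u'\in C^{k,\gamma}$ is near $u$ in $Z$, then $\Phi(u')\in C^{k,\gamma}$ by elliptic regularity. The linearization there is injective, hence invertible from $C^{k,\gamma}$ to $C^{k-2,\gamma}$. The implicit function theorem in these spaces gives the last assertion.
\end{proof}

\subsection{A linear parabolic estimate}
From now on $\sigma=t^{1/4}$. Let $T\le1$. For continuous tensors on $M\times(0,T]$ put $\|\xi\|_{\mathcal M_T}=\|(\int_0^T|\xi|^2dt)^{1/2}\|_{\mathcal M}$ and
\[
[u]=\sup_t\sigma^{1-\gamma}|\nabla u|_3+\sum_{k=2}^4\|\sigma^{k-3}\nabla^ku\|_{\mathcal M_T}.
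\]
We define Banach spaces $E$, $Y$, $P$ by the norms
\begin{gather*}
\|u\|_E=[u]+\sup_t\|u(t)\|_Z,\qquad\|\phi\|_P=\sup_t|\phi|_1,\\
\|f\|_Y=\sup_t\sigma^{4-\gamma}|f|_0+\|\sigma f\|_{\mathcal M_T}.
\end{gather*}
Combining weighted sup norms with local space-time integrals follows Koch and Lamm \cite{KL12}. Initial value problems are understood through Duhamel's formula.

\begin{lemma}\label{linear}
The solution of $\partial_tu+\Delta^2u=f$, $u(0)=u_0$, satisfies $\|u\|_E\le CD$, where $D=\|u_0\|_Z+\|f\|_Y$.
\end{lemma}

\begin{proof}
\emph{Step 1: pointwise bounds.} Under \eqref{normal}, the classical estimates for the fundamental solution \cite{Ei69} give, for $t\le1$ and $1\le k\le5$,
\begin{align*}
\|e^{-t\Delta^2}v\|_\infty+\sigma^k\|\nabla^ke^{-t\Delta^2}v\|_\infty&\le C\|v\|_\infty,\\
\|e^{-t\Delta^2}v-v\|_\infty+\sigma^k\|\nabla^ke^{-t\Delta^2}v\|_\infty&\le C\sigma^\gamma\|v\|_{C^\gamma}.
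\end{align*}
Apply the first bound to $f(s)$ for $s<t/2$, using $\int_0^t\|f\|_\infty\,ds\le CD\sigma^\gamma$. Apply the second to $u_0$, and to $f(s)$ for $s>t/2$, where $\|f(s)\|_{C^\gamma}\le CD\sigma^{-4}$. For the H\"older seminorm of $\nabla^4u$ at distance $d$, use
\[
\int_0^\infty\min\{\tau^{(\gamma-4)/4},\,d\,\tau^{(\gamma-5)/4}\}\,d\tau\le Cd^\gamma .
\]
We obtain
\begin{equation}\label{pointwise}
\|u(t)-u_0\|_\infty+\sigma|\nabla u(t)|_3\le CD\sigma^\gamma .
\end{equation}

\emph{Step 2: a global $L^2$ bound.} If $\partial_tv+\Delta^2v=\tilde f$ on $[0,T]$, then
\begin{equation}\label{L2}
\sup_t\|v\|_{W^{1,2}}^2+\sum_{k=2}^4\int_0^T\sigma^{2k-6}\|v\|_{W^{k,2}}^2dt\le C\|v(0)\|_{W^{1,2}}^2+C\int_0^T\sigma^2\|\tilde f\|_2^2\,dt .
\end{equation}
To see this, multiply by $e^{-t}$ and expand in eigensections of $1+\Delta^2$. On the eigenspace with eigenvalue $\mu^4$, the $W^{k,2}$ norm corresponds to the weight $\mu^k$. After rescaling time by $\mu^4$, \eqref{L2} reduces to the following estimate for $y'+y=z$:
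\[
\sup y^2+\int_0^\infty(t^{-1/2}+t^{1/2})y^2\,dt\le Cy(0)^2+C\int_0^\infty t^{1/2}z^2\,dt .
\]
On $[0,1]$ this follows from the Cauchy--Schwarz inequality. On $[1,\infty)$ it follows by integrating $(t^{1/2}y^2)'\le-\frac12t^{1/2}y^2+t^{1/2}z^2$.

\emph{Step 3: localization.} Fix $r\le1$ and let
\[
J=\sup_x\Bigl(\sup_t\int_{B_r(x)}|\nabla u|^2+\sum_{k=2}^4\int_0^T\!\!\int_{B_r(x)}\sigma^{2k-6}|\nabla^ku|^2\Bigr).
\]
This is finite by \eqref{L2}. Let $\vartheta\in(0,1)$. By \eqref{pointwise}, the times with $\sigma\ge\vartheta r$ contribute at most $C_\vartheta D^2r^{n-2+2\gamma}$ to $J$.

For the times with $\sigma\le\vartheta r$ we apply \eqref{L2} to $v=\chi(u-u_x)$. Here $\chi$ is a cutoff for $B_r(x)\subset B_{2r}(x)$, and $u_x$ is the extension of $u_0(x)$ by radial parallel transport. On $B_{2r}(x)$ we have $|\nabla^ku_x|\le CD$ for $k\le4$, and $|u-u_x|\le CDr^\gamma$ by \eqref{pointwise}. Hence $\|v(0)\|_{W^{1,2}}^2\le CD^2r^{n-2+2\gamma}$, and $\tilde f$ is supported in $B_{2r}(x)$ with
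\[
|\tilde f|\le|f|+CDr^{\gamma-4}+C\sum_{k=1}^3r^{k-4}|\nabla^ku| .
\]
On this time interval $\sigma^2r^{2k-8}\le\vartheta^2\sigma^{2k-6}$ for $k=2,3$, and $\int\sigma^2dt\le(\vartheta r)^6$. Covering $B_{2r}(x)$ by a universal number of balls of radius $r$, we conclude that
\[
J\le C\vartheta^2J+C_\vartheta D^2r^{n-2+2\gamma}.
\]
It remains to choose $\vartheta$ with $C\vartheta^2\le\frac12$.
\end{proof}

For $u_0\in Z$ let $w=e^{-t\Delta^2}u_0$ and
\[
\omega(u_0,T)=[w]+\sup_{t\le T}\|w(t)-u_0\|_Z+T^{\gamma/4}.
\]
By Lemma \ref{linear}, $\omega$ is Lipschitz in $u_0\in Z$, uniformly in $T$. It tends to zero with $T$ when $u_0$ is smooth. By approximation,
\begin{equation}\label{vanish}
\lim_{T\to0}\omega(u_0,T)=0\qquad\text{for }u_0\in Z_+ .
\end{equation}

\subsection{The evolution equation with a given conformal factor}\label{sec:evol}

\begin{lemma}\label{parabolic}
For each sufficiently small universal $\epsilon_0$ there is a universal $\epsilon_1>0$ with the following property. If $\|\phi\|_P\le\epsilon_0$ and $\|u_0\|_Z+T^{\gamma/4}\le\epsilon_1$, then \eqref{evol} has exactly one solution with $u(0)=u_0$ and $\|u\|_E\le\epsilon_0$. It satisfies
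\begin{gather}
\|u\|_E\le C(\|u_0\|_Z+T^{\gamma/4}),\label{P1}\\
[u]+\sup_t\|u(t)-u_0\|_Z\le C\omega(u_0,T).\label{P2}
\end{gather}
If $u'$ is the solution for a second such pair $(u_0',\phi')$, then
\begin{equation}\label{P3}
\|u-u'\|_E\le C\|u_0-u_0'\|_Z+C\omega(u_0,T)\|\phi-\phi'\|_P .
\end{equation}
\end{lemma}

\begin{proof}
For any tensor $b$ we have $\|b*f\|_Y\le C\sup_t|b|_0\,\|f\|_Y$. As multipliers in this sense, $u$ and $\sigma^{k-\gamma}\nabla^ku$ ($1\le k\le4$) have size $C\|u\|_E$, while $\phi$ and $\sigma\nabla\phi$ have size $C\|\phi\|_P$. From the definitions, $\|\sigma^{-2}\|_Y\le CT^{\gamma/4}$ and
\begin{align}
\|\sigma^{k-4}\nabla^ku\|_Y&\le C[u]&&(2\le k\le4),\label{Y1}\\
\|\sigma^{\gamma+k-4}\nabla^ku\|_Y&\le CT^{\gamma/4}\|u\|_E&&(1\le k\le4).\label{Y2}
\end{align}
For $k=1$ we used $\int_0^T\sigma^{2\gamma-4}dt\le CT^{\gamma/2}$.

The first term of \eqref{structure} is $\nabla^4u$ times a multiplier that vanishes at $(u,\phi)=0$. A term of the sum with $m=0$ is a multiplier times $\sigma^{-2}$. A term with $m\ge1$ equals
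\[
c*(\sigma\nabla\phi)^{*a}*\prod_{i\ge2}(\sigma^{k_i-\gamma}\nabla^{k_i}u)*\sigma^{\nu+k_1-4}\nabla^{k_1}u,\qquad\nu=4-a-\sum_ik_i+(m-1)\gamma .
\]
If $\nu\ge\gamma$ we use \eqref{Y2}. Otherwise $m=1$ and $a+k_1=4$. Then $a\ge1$ and $k_1\ge2$, and we use \eqref{Y1}. Differences are estimated by changing one factor at a time. Thus, when $\|u\|_E$, $\|u'\|_E$, $\|\phi\|_P$, $\|\phi'\|_P$ and $T^{\gamma/4}$ are at most $\epsilon_0$,
\begin{align*}
\|N(u,\phi)\|_Y&\le C\epsilon_0[u]+CT^{\gamma/4},\\
\|N(u,\phi)-N(u,\phi')\|_Y&\le C([u]+T^{\gamma/4})\|\phi-\phi'\|_P,\\
\|N(u,\phi')-N(u',\phi')\|_Y&\le C\epsilon_0\|u-u'\|_E .
\end{align*}
By Lemma \ref{linear}, the Duhamel map is a contraction of the ball $\|u\|_E\le\epsilon_0$ if first $\epsilon_0$ and then $\epsilon_1$ is small. For the fixed point, the first inequality gives $\|u-w\|_E\le C([w]+T^{\gamma/4})$. This proves \eqref{P1} and \eqref{P2}. The other two inequalities and \eqref{P2} give \eqref{P3}.
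\end{proof}

We now fix $\epsilon_0$ so that Lemmas \ref{elliptic} and \ref{parabolic} hold, and so that $\|u\|_E\le\epsilon_0$ implies $|u|_2\le1$. We call a solution of the system \eqref{evol}, \eqref{yamabe} \emph{small} if $\|u\|_E,\|\phi\|_P\le\epsilon_0$.

\begin{lemma}\label{small}
Let $g=(u,\phi)$ be a small solution.

\noindent{\rm(i)} For each $k$ and $\tau>0$, the $C^k(M)$ norms of $u(t)$ and $\phi(t)$ for $t\in[\tau,T]$ are bounded in terms of $h$, $\gamma$, $k$ and $\tau$.

\noindent{\rm(ii)} The problem $\partial_t\theta_t=-X(g(t))\circ\theta_t$, $\theta_0=\operatorname{id}$, has a unique solution. The maps $\theta_t$ are diffeomorphisms, bounded in $C^{1,\gamma/2}$ together with their inverses, and $\theta_t\to\operatorname{id}$ in $C^1$. Moreover $d(\theta_t(x),x)+|(\theta_t)_*h-h|\le Ct^{\gamma/4}$.
\end{lemma}

\begin{proof}
(i) Suppose $u$ is bounded in $C^{k,\gamma}(M)$, locally in $t>0$, for some $k\ge4$. Then so is $\phi$, by \eqref{yamabe}. The leading coefficients and the lower order terms of \eqref{evol} are then bounded in $C^{k-3,\gamma}(M)$. The interior parabolic Schauder estimates in spatial H\"older norms, which need no H\"older continuity in time, bound $u$ in $C^{k+1,\gamma}(M)$. Induction gives (i).

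(ii) The field $X$ involves three derivatives of $u$ and no derivative of $\phi$, so $|X|_1\le C\sigma^{\gamma-3}$. Hence $\|X\|_{C^1}\le Ct^{\gamma/4-1}$ and $\|X\|_{C^{1,\gamma/2}}\le Ct^{\gamma/8-1}$. Both bounds are integrable, and the assertions follow from Gronwall's inequality.
\end{proof}

\subsection{Proof of existence and continuous dependence}\label{sec:exist}

\begin{proposition}\label{exist}
There is a universal $\epsilon_2>0$ with the following property. Let $g_*=(u_*,\phi_*)\in Z_+$ satisfy $S_{g_*}=s_0$ and $\|g_*-h\|_Z\le\epsilon_2$, and let $L_{g_*}$ be invertible. Let $\Phi$ be the map of Lemma \ref{elliptic} at $g_*$. Then there are $T_*>0$ and a neighborhood $\mathcal U$ of $g_*$ in $Z$ such that the following holds for $T\le T_*$.

For each $(u_0,\phi_0)\in\mathcal U\cap Z_+$ of scalar curvature $s_0$, there is exactly one small solution on $(0,T]$ with $u(0)=u_0$ and $\phi(t)=\Phi(u(t))$. It is a smooth solution of \eqref{gauged} for $t>0$, and it tends to $(u_0,\phi_0)$ in $Z$ as $t\to0$. It depends in a Lipschitz way on $u_0\in Z$, with values in $E\times P$.
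\end{proposition}

\begin{proof}
For $\|\phi\|_P\le\epsilon_0$ let $u$ be given by Lemma \ref{parabolic}, and set $(\mathcal T\phi)(t)=\Phi(u(t))$. By \eqref{vanish}, the number $\delta=\omega(u_0,T)+\|u_0-u_*\|_Z$ is as small as we wish when $\mathcal U$ and $T_*$ are small. By \eqref{P2}, $u(t)$ stays within $C\delta$ of $u_*$ in $Z$. On this ball $\Phi$ is defined and Lipschitz. Lemma \ref{elliptic}(ii), \eqref{P1} and \eqref{P3} give
\[
\|\mathcal T\phi\|_P\le C\epsilon_2+C_*\delta,\qquad\|\mathcal T\phi-\mathcal T\phi'\|_P\le C_*\delta\|\phi-\phi'\|_P,
\]
where $C_*$ depends on $g_*$ and $h$ but not on $T$. Choose $\epsilon_2$ with $C\epsilon_2\le\epsilon_0/2$, and then take $\delta$ small. Then $\mathcal T$ is a contraction of the ball $\|\phi\|_P\le\epsilon_0$. This gives existence and uniqueness, and \eqref{P3} gives the Lipschitz dependence.

By \eqref{P2} and \eqref{vanish}, $u(t)\to u_0$ in $Z$. So $\phi(t)\to\Phi(u_0)=\phi_0$ in $Z$. By Lemma \ref{small}(i), $u$ and $\phi$ are continuous in $t>0$ with values in every $C^{k,\gamma}(M)$. If they are $C^m$ in this sense, then $u$ is $C^{m+1}$ by \eqref{evol}, and so is $\phi$ by Lemma \ref{elliptic}(iii). Hence the solution is smooth. By \S\ref{sec:elim} it solves \eqref{gauged} for a smooth function $p$.
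\end{proof}

\begin{proof}[Proof of the existence in Theorem \ref{main}{\rm(ii)}, and of {\rm(iii)}]
Apply Proposition \ref{gauge}, using the constant sequence for existence. Take $\gamma<\gamma'$ and $g_*=F_*g_0$. After the normalization of Remark \ref{scale}, Proposition \ref{exist} gives a small solution $\tilde g(t)$ with initial value $g_*$. Let $\theta_t$ be as in Lemma \ref{small}, and put
\[
g(t)=(\theta_t\circ F)^*\tilde g(t),\qquad\Psi=(\theta_T\circ F)^{-1}.
\]
The maps $\theta_t\circ\theta_T^{-1}$ form the flow of a smooth vector field on $M\times(0,T]$. So $\Psi^*g(t)$ is a smooth solution of \eqref{cbf}. The metrics $g(t)$ are bounded in $C^{\gamma/2}$ and tend to $g_0$ uniformly, hence in $C^{\gamma/4}$.

For (iii), we have $(F_j)_*g_j\to g_*$ in $Z$ by Proposition \ref{gauge}(ii). The corresponding small solutions exist on a common interval, are bounded in $Z$, and converge in $E\times P$. Their vector fields $X$ converge in $L^1((0,T);C^1)$. So their flows converge in $C^1$, uniformly in $t$. The resulting solutions of \eqref{cbf} are bounded in $C^{\gamma/2}$ and converge uniformly on $M\times(0,T]$. They therefore converge in $C^{\gamma/4}$, uniformly in $t$.
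\end{proof}

\subsection{Proof of necessity and uniqueness}\label{sec:unique}
Let $g(t)$ be any solution starting from $g_0$, with $\hat g(t)=\Psi^*g(t)$ smooth. We do not assume that $L_{g_0}$ is invertible until Step 3.

Take $t_j\to0$. Proposition \ref{gauge} gives smooth diffeomorphisms $G_j\to F\circ\Psi$ in $C^1$ such that the metrics $(G_j)_*\hat g(t_j)$ are bounded in some $Z^{\gamma'}$. They converge uniformly to $g_*=F_*g_0=(u_*,\phi_*)$, so $g_*\in Z^{\gamma'}$. Fix $\gamma<\gamma'$ and a small universal $\epsilon\le\epsilon_2$. Use Remark \ref{scale}, and then decrease $T$. We may assume that $T^{\gamma/4}\le\epsilon$, that $\|g_*-h\|_Z\le\epsilon$, and that for large $j$
\begin{equation}\label{close}
\|(G_j)_*\hat g(t_j)-h\|_Z\le\epsilon,\qquad\|(G_j)_*\hat g(t_j+t)-h\|_\infty\le2\epsilon\quad(0\le t\le T).
\end{equation}

\emph{Step 1: the gauge exists for a uniform time.} Let $\psi^j_t$ solve \eqref{maps} for the flow $\hat g(t_j+t)$, with $\psi_0^j=G_j$. Let $g^j(t)=(u^j,\phi^j)$ be the resulting smooth solution of \eqref{gauged}. The norms $\|u^j\|_E$ and $\|\phi^j\|_P$, taken over $(0,\tau]$, are continuous in $\tau$. Their limits as $\tau\to0$ are at most $C\epsilon$.

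Suppose that $g^j$ is small on $(0,\tau]$, where $\tau\le T$. Then $\|u^j\|_E\le C\epsilon$ by \eqref{P1}. We have $\psi_t^j=\theta^j_t\circ G_j$ with $\theta_t^j$ as in Lemma \ref{small}(ii). That lemma and \eqref{close} give $|g^j(t)-h|\le C\epsilon$, and so $|\phi^j|\le C\epsilon$. Lemma \ref{elliptic}(ii) then gives $\|\phi^j\|_P\le C\epsilon$. We choose $\epsilon$ with $C\epsilon\le\epsilon_0/2$. By continuity, $g^j$ stays small as long as $\psi^j$ exists in $[0,T]$.

The map $\psi^j_t$ is an isometry from $\hat g(t_j+t)$ to $g^j(t)$. By Lemma \ref{small}(i), it and its inverse are bounded in every $C^k$, uniformly in $j$, for $t$ away from zero. Equation \eqref{maps} then bounds the time derivatives. Hence $\psi^j$ extends to $[0,T]$.

\emph{Step 2: passage to the limit.} A subsequence of $\psi^j$ converges smoothly on compact subsets of $M\times(0,T]$ to a solution $\psi_t$ of \eqref{maps}. The metric $\tilde g(t)=(\psi_t)_*\hat g(t)=(u,\phi)$ solves \eqref{gauged}, and it is small by Fatou's lemma. Since $d(\psi^j_t,G_j)\le Ct^{\gamma/4}$, we have $\psi_t\to F\circ\Psi$ uniformly as $t\to0$. So $\psi_t=\theta_t\circ F\circ\Psi$, where $\theta_t$ is the flow associated with $\tilde g$. That is,
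\begin{equation}\label{represent}
g(t)=(\theta_t\circ F)^*\tilde g(t).
\end{equation}
As $\theta_t\to\operatorname{id}$ in $C^1$, it follows that $(u(t),\phi(t))\to(u_*,\phi_*)$ uniformly.

Since $N(u,\phi)\in L^1((0,T);L^\infty)$, the tensor $u$ satisfies Duhamel's formula with initial value $u_*$. It is therefore the solution given by Lemma \ref{parabolic}. By \eqref{P2} and \eqref{vanish}, $u(t)\to u_*$ in $Z$. By Lemma \ref{elliptic}(i), $\phi(t)$ is then Cauchy in $Z$ as $t\to0$. Thus $\tilde g(t)\to g_*$ in $Z$, and in particular strongly in $C^0\cap W^{1,2}$. Passing to the limit in \eqref{scal} gives $S_{g_*}=s_0$. This proves Theorem \ref{main}(i).

\emph{Step 3: uniqueness.} Now let $L_{g_0}$ be invertible. Since $\tilde g(t)\to g_*$ in $Z$, Lemma \ref{elliptic}(iii) gives $\phi(t)=\Phi(u(t))$ for small $t$. So on a short interval $\tilde g$ is the solution of Proposition \ref{exist}. The map $F$ depends only on $g_0$. Given two solutions starting from $g_0$, we can therefore use the same $F$, $\gamma$, $h$ and scale for both. By \eqref{represent} they agree for small $t$.

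The set of times at which they agree is closed. If they agree at $t_0$ and $L_{g(t_0)}$ is invertible, the same argument with initial metric $g(t_0)$ shows that they agree somewhat longer. This completes the proof of Theorem \ref{main}. \hfill$\square$

\section{Shi type estimates and the lifespan of CBF}\label{sec:shi}

In this section all solutions are smooth, and $\nabla$, $\Delta$ and norms refer to $g(t)$. We write $R_k=\nabla^k\Rm$. We use two identities from \cite[\S4]{CLQ}:
\begin{equation}\label{source}
L_gp=f:=R_2*R_0+R_1*R_1+R_0*R_0*R_0,
\end{equation}
\begin{equation}\label{Rmevol}
\begin{split}
(\partial_t+\Delta^2)R_m={}&\sum_{i+j=m+2}R_i*R_j+\sum_{i+j+k=m}R_i*R_j*R_k\\
&+\sum_{i+j=m}\nabla^ip*R_j+g*\nabla^{m+2}p .
\end{split}
\end{equation}
We also use the following standard inequality. If $|\Rm|\le A$ on a closed manifold, then every smooth tensor $\Theta$ satisfies
\begin{equation}\label{grad}
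\|\nabla\Theta\|_\infty\le C\bigl(r^{-1}\|\Theta\|_\infty+r\|\Delta\Theta\|_\infty\bigr),\qquad0<r\le1,
\end{equation}
where $C$ depends only on $n$, $A$ and the type of $\Theta$. To obtain it, pull back by the exponential map and apply the interior $W^{2,q}$ estimate in harmonic coordinates \cite{JK82}.

\subsection{The a priori estimate}

\begin{proposition}\label{apriori}
Let $(g,p)$ solve \eqref{cbf} on $M\times[0,T]$, with $|\Rm_{g(0)}|\le K$. Suppose that $\|\zeta\|_\infty\le\Lambda\|L_{g(t)}\zeta\|_\infty$ for all $t$ and all smooth functions $\zeta$. Then for $0<t\le\min\{T,c(n)\Lambda^{-2}K^{-4}\}$,
\[
|R_m|\le C(n,m)Kt^{-m/4},\qquad|p|\le C(n)\Lambda K^2t^{-1/2}.
\]
\end{proposition}

\begin{proof}
Scale so that $K=1$. Then $|s_0|\le C(n)$, and the choice $\zeta=1$ shows that $\Lambda\ge1/C(n)$. Fix $l\ge8$ and let $q(t)=\max_{m\le l}\sigma^m\|R_m(t)\|_\infty$. We prove the following.

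\emph{Claim. There is $A_0=A_0(n,l)\ge1$, and for each $A$ there is $c=c(n,l,A)>0$, such that if $t_1\le c\Lambda^{-2}$ and $q\le A$ on $[0,t_1]$, then $q(t_1)\le A_0$.}

We write $C_A$ for constants depending on $n,l,A$, and $C$ for constants depending only on $n,l$. We may assume $t_1\le1$.

\emph{Step 1: the pressure.} Put $\Pi=\Lambda\sigma^{-2}+\sigma^{-3}$. By \eqref{source}, $|\nabla^mf|\le C_A\sigma^{-2-m}$ for $m\le l-2$. Hence $|p|+|\Delta p|\le C_A\Lambda\sigma^{-2}$. We also have
\[
(n-1)\Delta\nabla^mp=\nabla^mf-s_0\nabla^mp+\sum_{i<m}R_i*\nabla^{m-i}p .
\]
Apply \eqref{grad} to $\nabla^mp$, with $r=1$ for $m=0,1$ and with $r=\sigma$ for $2\le m\le l-2$. By induction,
\[
|\nabla^mp|\le C_A\Pi\,\sigma^{-(m-2)_+}\qquad(m\le l-1).
\]
So \eqref{Rmevol} and \eqref{cbf} give
\begin{align*}
|(\partial_t+\Delta^2)R_m|&\le C_A\Pi\,\sigma^{-m}&&(m\le l-3),\\
|\nabla^m\partial_tg|&\le C_A\Pi\,\sigma^{-(m-1)_+}&&(m\le l-2).
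\end{align*}

\emph{Step 2: rescaling.} Let $r=t_1^{1/4}$ and pass to the flow $r^{-2}g(r^4t)$, $0\le t\le1$. Let $\Theta_m$ be $r^{-2}$ times the $m$th derivative of its curvature. Then $|\Theta_m|$ equals $r^m|R_m|$ for the original flow, and $|\Theta_0(0)|\le1$. Put $\delta=C_A(\Lambda r^2+r)$. For the rescaled flow we have $|\nabla^m\Rm|\le\delta$ at $t=1$ for $m\le l$, and
\begin{align*}
|(\partial_t+\Delta^2)\Theta_m|&\le\delta\,t^{-(3+m)/4}&&(m\le l-3),\\
|\nabla^m\partial_tg|&\le\delta\,t^{-(3+(m-1)_+)/4}&&(m\le l-2).
\end{align*}
Choose $c$ so that $\delta$ is below a small constant depending only on $n,l$. From now on $A$ plays no role.

For $x\in M$, pull the flow back to the ball $B_{10}\subset T_xM$ by the exponential map of $g(1)$. The bounds on $\partial_tg$ and $\nabla\partial_tg$ are integrable. So the pulled back metrics are $C^1$-close to the Euclidean metric for all $t\in[0,1]$. For $t\ge\frac12$ they are bounded in $C^{l-2}$ and uniformly Lipschitz in time.

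\emph{Step 3: the curvature.} Let $e(t)=\sup_x\int_{B_1}|\Theta_0|^2d\mu$, computed in these charts. A ball of radius $\frac12$ centered at a point $y\in B_2$ is isometric, for all $t$ at once, to a subset of the ball $B_1$ in the chart at $\exp_xy$. So $\int_{B_2}|\Theta_0|^2d\mu\le Ce$. Let $\chi$ be a cutoff for $B_1\subset B_2$. Integration by parts gives
\begin{gather*}
\int\chi^4\langle\Theta_0,\Delta^2\Theta_0\rangle\ge\tfrac12\int\chi^4|\Delta\Theta_0|^2-C\int\chi^2|\nabla\Theta_0|^2-Ce,\\
\int\chi^2|\nabla\Theta_0|^2\le2\int\chi^2|\Theta_0||\Delta\Theta_0|+Ce .
\end{gather*}
Hence $\int\chi^4\langle\Theta_0,\Delta^2\Theta_0\rangle\ge-Ce$, and
\[
\frac d{dt}\int\chi^4|\Theta_0|^2d\mu\le Ct^{-3/4}(e+1).
\]
Integrate in time and take the supremum over $x$. Gronwall's inequality gives $e\le C$ on $[0,1]$.

For $t\ge\frac12$ we use the interior parabolic Sobolev estimates with an exponent larger than $n+4$. They bound a tensor and its first three spatial derivatives on a smaller cylinder, in terms of its $L^2$ norm and the supremum of its image under $\partial_t+\Delta^2$. Applying this successively to $\Theta_0,\dots,\Theta_{l-3}$ gives $|\Theta_m(x,1)|\le A_0(n,l)$ for all $m\le l$. The claim is proved.

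Take $A=2A_0$. Since $q$ is continuous and $q(0)\le1$, we get $q\le A_0$ for $t\le c(n,l)\Lambda^{-2}$. The case $l=8$ defines $c(n)$ and gives the estimates for $p$ and for $m\le8$. For $m>8$, apply the case $l=m$ on the interval $[(1-\vartheta)t,t]$, with $K=A_0(n,8)$ and $\vartheta=\vartheta(n,m)$ small.
\end{proof}

\subsection{Proof of Theorem \ref{life}}
Since $s_0<0$, the maximum principle allows $\Lambda=1/|s_0|$ for every metric. So Proposition \ref{apriori} gives the estimates for as long as the solution exists.

Suppose that $T_{\max}\le c(n)s_0^2K^{-4}$. Near $T_{\max}$ all covariant derivatives of the curvature are bounded. By Step 1 above, so are those of $p$, and hence those of $\partial_tg$. Therefore $g(t)$ converges smoothly to a metric of scalar curvature $s_0$. The smooth existence theorem of \cite{CLQ} extends the flow, which is a contradiction. Applying the lifespan bound with initial time $t$ gives \eqref{rate}. \hfill$\square$

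\begin{remark}\label{positive}
For $s_0>0$ the same proof shows that a smooth solution on a finite interval $[0,T)$ extends past $T$ if $|\Rm|$ and $\|L_{g(t)}^{-1}\|_{L^\infty\to L^\infty}$ stay bounded.
\end{remark}

\subsection{Proof of Theorem \ref{sharp}}
We use metrics modeled on the group of Euclidean motions of the plane, times a flat factor. For Bach flow without a pressure on such products see Helliwell \cite{He18}. Let $(x,y,z,w)$ be $2\pi$-periodic coordinates on $T^3\times T^{n-3}$, and put
\begin{gather*}
\omega_1=\cos z\,dx+\sin z\,dy,\qquad\omega_2=-\sin z\,dx+\cos z\,dy,\\
g=a^2dz^2+b_1^2\bigl(e^{2\eta}\omega_1^2+e^{-2\eta}\omega_2^2\bigr)+b_2^2|dw|^2,
\end{gather*}
where $a,b_1,b_2,\eta$ are positive constants. In \eqref{scal}, only the term $-\frac14|\partial g|^2$ survives. So
\[
S_g=-2a^{-2}\sinh^22\eta .
\]

On the universal cover, $g$ is invariant under translations in $x,y,w$, screw motions about the $z$-axis, orthogonal maps of $w$, and the maps $(x,y)\mapsto(-x,-y)$ and $(y,z)\mapsto(-y,-z)$. Hence $2(n-2)B$ is diagonal, with constant eigenvalues in the directions $dz,\omega_1,\omega_2,dw$. The constants $b_1,b_2$ can be removed by rescaling coordinates. So these eigenvalues have the form $a^{-4}\lambda_i(\eta)$, $i=0,1,2,3$, with $\lambda_i$ smooth.

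For the flat metric $a=b_1=b_2=1$, $\eta=0$, the tensor $v=\omega_1^2-\omega_2^2$ is trace-free and divergence-free, and $\Delta v=-4v$. The linearizations of $\Rc$ and $2(n-2)B$ in the direction $v$ are therefore $-\frac12\Delta v=2v$ and $-\Delta^2v=-16v$. For small $\eta$ it follows that
\[
\lambda_1-\lambda_2=-64\eta+O(\eta^2),\qquad|\nabla^m\Rm|\asymp\eta\,a^{-2-m}.
\]

Within this family, \eqref{cbf} requires
\[
a^2=\frac{2\sinh^22\eta}{|s_0|},\qquad\dot\eta=\frac{\lambda_1-\lambda_2}{4a^4}.
\]
Once $\eta$ solves this equation, the $dz^2$ component of \eqref{cbf} defines $p$, and the remaining components give $\log b_1$ and $\log b_2$ by integration. So we obtain a solution of CBF, and it satisfies
\[
\frac d{dt}\eta^4=-s_0^2\bigl(1+O(\eta)\bigr).
\]
If $\eta(0)$ is small, then $\eta$ decreases to zero at a finite time $T_{\max}$, and $T_{\max}-t\asymp\eta^4s_0^{-2}$. Since $a\asymp\eta|s_0|^{-1/2}$, we have $K(t)\asymp|s_0|/\eta\to\infty$ and $a^{-1}\asymp K(t)|s_0|^{-1/2}$. Both assertions of the theorem follow. \hfill$\square$

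\begin{remark}
Take $a=1/j$, $b_1=b_2=1$ and $2j^2\sinh^22\eta=|s_0|$, and pull back by $z\mapsto jz$. The resulting metrics have scalar curvature $s_0$, are uniformly Lipschitz, and converge to a flat metric in $C^\alpha$ for every $\alpha<1$. This jump in scalar curvature is an instance of Lohkamp's flexibility \cite{Lo95}. It shows that Theorem \ref{main}{\rm(i)} depends on the flow equation and not only on the constraint. The lifespans of these metrics are comparable to $j^{-4}$, so a Lipschitz bound on the initial metric does not control the existence time.
\end{remark}

\begin{thebibliography}{LQZ14}

\bibitem[BGIM]{BGIM} E. Bahuaud, C. Guenther, J. Isenberg and R. Mazzeo, \emph{Wellposedness of nonlinear flows on manifolds of bounded geometry}, arXiv:2210.15886.

\bibitem[BH11]{BH11} E. Bahuaud and D. Helliwell, \emph{Short-time existence for some higher-order geometric flows}, Comm. Partial Differential Equations \textbf{36} (2011), 2189--2207.

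\bibitem[BH15]{BH15} E. Bahuaud and D. Helliwell, \emph{Uniqueness for some higher-order geometric flows}, Bull. Lond. Math. Soc. \textbf{47} (2015), 980--995.

\bibitem[Ba86]{Ba86} R. Bartnik, \emph{The mass of an asymptotically flat manifold}, Comm. Pure Appl. Math. \textbf{39} (1986), 661--693.

\bibitem[CKY]{CKY} J. Chen, X. Kang and W. Yuan, \emph{A geometric flow associated to $Q$-curvature}, arXiv:2610.02993.

\bibitem[CLQ]{CLQ} J. Chen, P. Lu and J. Qing, \emph{Conformal Bach flow}, arXiv:2104.08968.

\bibitem[Ei69]{Ei69} S. D. Eidel'man, \emph{Parabolic systems}, North-Holland, 1969.

\bibitem[FG12]{FG12} C. Fefferman and C. R. Graham, \emph{The ambient metric}, Ann. of Math. Studies 178, Princeton Univ. Press, 2012.

\bibitem[Fi04]{Fi04} A. E. Fischer, \emph{An introduction to conformal Ricci flow}, Classical Quantum Gravity \textbf{21} (2004), S171--S218.

\bibitem[GT87]{GT87} R. Geroch and J. Traschen, \emph{Strings and other distributional sources in general relativity}, Phys. Rev. D \textbf{36} (1987), 1017--1031.

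\bibitem[GT01]{GT01} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem[HZ]{HZ} W. He and Y. Zeng, \emph{The Calabi flow with rough initial data}, arXiv:1701.06943.

\bibitem[He18]{He18} D. Helliwell, \emph{Bach flow on homogeneous products}, arXiv:1803.07733.

\bibitem[HNT]{HNT} M. Holst, G. Nagy and G. Tsogtgerel, \emph{Rough solutions of the Einstein constraints on closed manifolds without near-CMC conditions}, arXiv:0712.0798.

\bibitem[JK82]{JK82} J. Jost and H. Karcher, \emph{Geometrische Methoden zur Gewinnung von a-priori-Schranken f\"ur harmonische Abbildungen}, Manuscripta Math. \textbf{40} (1982), 27--77.

\bibitem[KL12]{KL12} H. Koch and T. Lamm, \emph{Geometric flows with rough initial data}, Asian J. Math. \textbf{16} (2012), 209--235.

\bibitem[LL15]{LL15} D. A. Lee and P. G. LeFloch, \emph{The positive mass theorem for manifolds with distributional curvature}, Comm. Math. Phys. \textbf{339} (2015), 99--120.

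\bibitem[LS]{LS} F. Litzinger and M. Simon, \emph{Ricci-DeTurck flow of almost continuous $L^2$-metrics, and metrics with distributional scalar curvature bounded from below}, arXiv:2511.23234.

\bibitem[Lo95]{Lo95} J. Lohkamp, \emph{Curvature $h$-principles}, Ann. of Math. \textbf{142} (1995), 457--498.

\bibitem[LQZ14]{LQZ14} P. Lu, J. Qing and Y. Zheng, \emph{A note on conformal Ricci flow}, Pacific J. Math. \textbf{268} (2014), 413--434.

\bibitem[St13]{St13} J. Streets, \emph{The long time behavior of fourth order curvature flows}, Calc. Var. Partial Differential Equations \textbf{46} (2013), 39--54.

\end{thebibliography}

\end{document}
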